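# Which sudden singularities dissociate bound systems?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an initially circular gravitationally bound orbit, of angular velocity $\omega_0$, as it crosses a singularity of the scale factor $a=1+c|t|^\eta$ with $c>0$. It has been argued that for $\eta<1$ a divergent impulse dissociates every bound system. We prove that the orbit in fact survives for all $c$ if and only if $\eta\le2/3$. For $\eta>2/3$ it survives for small $c$ and is dissociated for large $c$. For $1\le\eta\le1.9$ we prove that the two outcomes are separated by a single critical value $c_{cr}=C(\eta)\,\omega_0^\eta$. We bound $C$ from both sides and find $C(1)=1/2$. We also obtain the eccentricity left by a weak singularity in closed form. Finally, sufficiently tight orbits survive any singularity with an integrable Hubble rate, even when the Królak integral diverges.

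## I. Introduction

Many models of the accelerating universe develop a singularity at a finite cosmic time. At a Big Rip the scale factor diverges, and bound systems are torn apart before it is reached [1,2]. At milder singularities the scale factor stays finite and nonzero, and only its derivatives diverge [3,4]. Geodesics can be continued through these events [5], so one can ask what becomes of a bound system on the other side.

The standard model of such an event is
$$a(t)=1+c|t|^\eta ,\qquad \eta>0. \tag{1.1}$$
For $1<\eta<2$ it is a Sudden Future Singularity (SFS), called a Big Brake when $c<0$. For $\eta<1$ the Hubble rate $H$ diverges as well. The Tipler integral then converges, but the Królak integral $\int|\ddot a/a|\,dt$ does not [5,6].

Perivolaropoulos [7] followed circular orbits through (1.1). For $\eta>1$ he found numerically that they are dissociated above a critical value $c_{cr}(\eta,\omega_0)$, and he gave an analytic estimate accurate to 10–30%. For $\eta<1$ the numerical integration failed. He concluded from the divergent impulse that $c_{cr}=0$ for all $\eta\le1$.

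Other work bears on parts of the question. Bouhmadi-López, Chen and Chen [8] showed that structures remain bound as a sudden or Big Freeze singularity is approached. Balcerzak and Dąbrowski [9] found that strings keep a finite size there. Paraskevas et al. [10] found that the finite jump of $H$ in the $\Lambda_{\rm s}$CDM model has only a weak effect on bound systems.

Here we treat the model of Ref. [7] analytically for every $\eta>0$. We follow the orbit that is circular in the far past. We say that it *survives* if its radius $r(t)$ stays bounded, and that it is *dissociated* if $r\to\infty$. Its fate depends only on $\eta$ and $\gamma=c/\omega_0^\eta$. For $c>0$ we prove the following.

1. If $0<\eta\le2/3$, the orbit survives for every $\gamma$.
2. If $\eta>2/3$, it survives for all small $\gamma$ and is dissociated for all large $\gamma$. Survival is guaranteed by
$$\gamma\le\frac17\quad(\eta<1),\qquad\qquad \gamma<\left[\frac{\sin(\pi/\eta)}{8(\eta-1)}\right]^\eta\quad(\eta>1). \tag{1.2}$$
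3. If $1\le\eta\le1.9$, there is a number $C(\eta)$ such that the orbit survives for $\gamma<C$ and is dissociated for $\gamma>C$. Moreover $C(1)=\lim_{\eta\downarrow1}C(\eta)=1/2$.
4. If $0<\eta<2$, the final eccentricity is
$$\epsilon_\infty=2\,\Gamma(1+\eta)\sin\frac{\pi\eta}{2}\;\gamma+o(\gamma)\qquad(\gamma\to0). \tag{1.3}$$

One further result is independent of the profile (1.1).

5. Let $a$ be any positive, absolutely continuous function on a closed bounded time interval. The eccentricity of an elliptic orbit then changes across that interval by an amount that tends to zero as $\omega_0\to\infty$.

Thus the conclusion of Ref. [7] for $\eta\le1$ does not hold. Within the family (1.1), the most singular profiles are exactly those that never dissociate the orbit.

In Section II we put the geodesic equations in a form that is regular at the singularity. In Section III we explain why the impulse argument fails and prove Result 5. Results 1–4 are proved in Section IV, and Section V lists what remains open.

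## II. Geodesic equations in physical and comoving coordinates

In the weak-field, slow-motion limit, a test particle orbiting a mass $M$ obeys [2,7]
$$\ddot r=\frac{\ddot a}{a}\,r+\frac{L^2}{r^3}-\frac{GM}{r^2},\qquad r^2\dot\varphi=L. \tag{2.1}$$
We measure lengths in units of $r_0=L^2/GM$ and times in units of $1/\omega_0$, where $\omega_0^2=GM/r_0^3$. Then
$$\ddot r=fr+\frac1{r^3}-\frac1{r^2},\qquad f\equiv\frac{\ddot a}{a},\qquad a=1+\gamma|t|^\eta . \tag{2.2}$$
With $z=\gamma|t|^\eta$ we have, for $t\ne0$,
$$H=\frac{\eta z}{t(1+z)},\qquad f=\frac{\eta(\eta-1)z}{t^2(1+z)}=\frac{\eta(\eta-1)\gamma}{|t|^{2-\eta}+\gamma t^2}. \tag{2.3}$$
The osculating eccentricity $\epsilon$ and the energy $E$ are defined by
$$\epsilon^2=\dot r^2+(1/r-1)^2,\qquad 2E=\epsilon^2-1-fr^2 .$$
They satisfy
$$\epsilon\dot\epsilon=fr\dot r,\qquad \dot E=-\tfrac12\dot f r^2 . \tag{2.4}$$

To cross $t=0$ we use the standard comoving variables [11]
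$$x=\frac ra,\qquad u=\frac1x,\qquad p=a\dot r-\dot a r .$$
In these variables Eq. (2.2) reads
$$\dot x=\frac p{a^2},\qquad \dot p=\frac{u^2(u-a)}{a^2}=\frac{a(1-r)}{r^3},\qquad\dot\varphi=\frac{u^2}{a^2}. \tag{2.5}$$
No derivative of $a$ appears. In the supercomoving time $d\tau=dt/a^2$ [12], this is the classical Gyldén problem of motion around a variable mass proportional to $a$. Equations (2.6)–(2.8) below are familiar in that setting [13].

Let a prime denote $d/d\varphi=r^2\,d/dt$. Then
$$u'=-p,\qquad u''+u=a. \tag{2.6}$$
Define
$$Z=e^{i\varphi}(u-a-ip),\qquad K=\tfrac12(p^2+u^2)-au . \tag{2.7}$$
Differentiation gives
$$dZ=-e^{i\varphi}\,da,\qquad dK=-u\,da . \tag{2.8}$$
The quantity $\epsilon_c=|Z|/a$ is the eccentricity formed with the peculiar velocity:
$$\epsilon_c^2=(\dot r-Hr)^2+(1/r-1)^2=1+2K/a^2 .$$
Hence $|\epsilon-\epsilon_c|\le|H|r$. If either eccentricity is at most $\epsilon_*<1$, then $r\le1/(1-\epsilon_*)$.

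Suppose $a$ is positive and absolutely continuous. The right-hand side of (2.5) is continuous in $t$ and smooth in $(x,p)$, so solutions are unique. By (2.8), $Z$ is bounded on bounded time intervals. The same then holds for $u$, $p$ and $x$, so solutions exist for all times.

By Gronwall's inequality, solutions of (2.5) depend continuously on $a$ in the uniform norm. Every smoothing of the singularity that converges uniformly to $a$ therefore gives the same limiting orbit. The potential and the peculiar speed $\sqrt{p^2+u^2}/a$ stay finite even where $H$ diverges.

## III. Free and tightly bound particles through the singularity

A subscript $s$ denotes a value at $t=0$, and we set $\tau_s=0$.

For a free radial particle $p$ is constant and $r=a(x_s+p\tau)$. Since $\dot r=\dot ax+p/a$ and $a$ is even,
$$\dot r(T)-\dot r(-T)=2\eta\gamma\,T^{\eta-1}x_s . \tag{3.1}$$
For $\eta<1$ this diverges as $T\to0$, which is the infinite impulse of Ref. [7]. But it is only the reversal of the Hubble flow. The force $fr$ points inward for all $t\ne0$ and cancels the impulse as $T$ grows. An orbit responds on the time scale $T\sim1$, on which (3.1) is finite.

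To prove Result 5, let $a$ be positive and absolutely continuous on $[t_1,t_2]$. For this argument only, we use a fixed time unit independent of $\omega_0$. Put $\mathcal E=Z/a$ and $X=xe^{i\varphi}$. Equations (2.5) and (2.8) give
$$\dot{\mathcal E}=\frac{i}{\omega_0}\,\dot a\,\dot X,\qquad |\dot X|\le\frac{\omega_0(1+\epsilon_c)}a,\qquad |X|\le\frac1{a(1-\epsilon_c)},$$
where the last bound holds for $\epsilon_c<1$.

Fix $\epsilon_*$ with $\epsilon_c(t_1)<\epsilon_*<1$. For any $C^1$ function $g$, write $\dot a=(\dot a-g)+g$ and integrate the $g$ term by parts. As long as $\epsilon_c\le\epsilon_*$, this yields
$$|\mathcal E(t)-\mathcal E(t_1)|\le\frac1{\min a}\left[2\int_{t_1}^{t_2}|\dot a-g|\,dt+\frac{2\max|g|+\int_{t_1}^{t_2}|\dot g|\,dt}{\omega_0(1-\epsilon_*)}\right]. \tag{3.2}$$

Since $\dot a$ is integrable, the first term can be made arbitrarily small by the choice of $g$. The second term then tends to zero as $\omega_0\to\infty$. So for large $\omega_0$ the value $\epsilon_*$ is never reached, and $\mathcal E(t)-\mathcal E(t_1)\to0$ uniformly. Wherever $H$ is finite we also have $\epsilon-\epsilon_c=O(1/\omega_0)$. This proves Result 5.

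The result covers (1.1) for all $\eta>0$ and both signs of $c$, on any closed bounded interval where $a>0$. In particular it includes the Big Brake.

## IV. Bound systems: survival or dissociation?

For $\eta=1$ we have $f=2\gamma\,\delta(t)$. The circular orbit receives a radial kick $2\gamma$ and leaves with $\epsilon=2\gamma$. This gives $C(1)=1/2$ and Eq. (1.3) for $\eta=1$. From now on $\eta\neq1$ and $\gamma>0$.

Several arguments below use a monotone auxiliary energy, as in the Sonin–Pólya theorem for linear oscillators [14].

### A. The incoming orbit

As $t\to-\infty$, $f\simeq\eta(\eta-1)/t^2$, and the derivatives of $f$ have the corresponding asymptotic forms. With $\xi=r-1$, Eq. (2.2) becomes $\ddot\xi+\xi=f+R$, where $R=f\xi+O(\xi^2)$. Consider
$$\xi(t)=\int_{-\infty}^t\sin(t-s)\,[f+R](s)\,ds . \tag{4.1}$$
The term containing $f$ equals $f(t)+O(|t|^{-3})$, by integration by parts. On a fixed ball in the norm $\sup_{t\le-T}t^2|\xi|$, the term containing $R$ has Lipschitz constant $O(1/T)$. For large $T$, the contraction principle therefore gives a unique solution in a sufficiently large ball. Differentiating (4.1) and integrating by parts, we find
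$$r=1+f+O(|t|^{-3}),\qquad \dot r=\dot f+O(t^{-4}). \tag{4.2}$$
We call this solution the incoming orbit.

Now define
$$W=\epsilon^2-f(r^2-1),\qquad\text{so that}\qquad \dot W=-\dot f\,(r^2-1).$$
If $\epsilon\le1/2$ then $|r^2-1|\le6\epsilon$. Take an interval $[t_1,t_2]$ on which $\epsilon\le1/2$ and $f$ is monotone and of one sign, with $|f|\le F$. Integrating $\dot W$ gives
$$|\epsilon^2(t_2)-\epsilon^2(t_1)|\le18F\max\epsilon,\qquad \max\epsilon\le\epsilon(t_1)+18F . \tag{4.3}$$

It follows that any solution with $\epsilon\to0$ in the far past has $\epsilon=O(t^{-2})$. It then solves (4.1) and is the incoming orbit.

Ref. [7] starts the orbit at the instantaneous equilibrium radius at a finite time $t_i$. By (4.3), such orbits obey $\epsilon=O(t^{-2})$ uniformly in $t_i$. By compactness and uniqueness they converge to the incoming orbit as $t_i\to-\infty$.

As long as $|f|$ has been increasing, the incoming orbit satisfies
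$$\operatorname{sign}(r-1)=\operatorname{sign}f,\qquad \epsilon^2<f(r^2-1). \tag{4.4}$$
The first relation holds at early times by (4.2). While it holds, $W$ decreases from $W(-\infty)=0$, which gives the second relation. The orbit cannot return to $r=1$, because $W\ge0$ there. By (2.3), this applies to all $t<0$ if $\eta\le2$, and to the range $z\ge\eta$ for any $\eta$.

For $\eta<1$, Eq. (4.4) gives $1-r\le|f|r^2(1+r)\le2|f|$, and hence $\epsilon\le2|f|$. In addition, $p(-\infty)=0$ by (4.2), and $\dot p>0$ by (2.5). Thus for $\eta<1$ and $t<0$,
$$0<1-r\le2|f|,\qquad\epsilon\le2|f|,\qquad p\ \text{is positive and increasing}. \tag{4.5}$$

For $\eta<1$ and $t>0$ we have $f<0$ and $\dot f>0$. So $E$ decreases and $2E\ge(1/r-1)^2-1$. *If $E<0$ at some $t>0$, the orbit therefore survives.*

### B. No dissociation for $\eta\le2/3$

**Step 1: the orbit survives if $K<0$ at some $t\ge0$.**

From that time on $K$ decreases. Since $-K\le au$, Eq. (2.8) gives $d(-K)\ge(-K)\,da/a$. Hence $-K\ge ka$ for some constant $k>0$. It follows that $u\ge k$, so $r=O(t^\eta)$.

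The peculiar velocity $v=\dot r-Hr$ obeys $v^2<2/r$, because $K<0$. Therefore
$$E=\frac K{a^2}+Hrv+\frac12(H^2-f)r^2\le-\frac ka+O(t^{\eta/2-1})+O(t^{2\eta-2}). \tag{4.6}$$
For $\eta<2/3$ the first term dominates at late times. Then $E<0$ and the orbit survives.

For $\eta=2/3$ we have $H^2>|f|$ at late times. If $\dot r\le0$ at any such time, then $E\le K/a^2<0$ and the orbit survives. Otherwise $r$ is eventually increasing. If it were unbounded, we would eventually have $r\ge2$, and (2.5) would give $\dot p\le-k^2/2a$. Then $p\le-\text{const}\cdot t^{1/3}$ and $\dot x\le-\text{const}/t$ at late times, contradicting $x>0$.

**Step 2: a necessary condition for $K$ to stay nonnegative.**

Suppose $K\ge0$ for all $t\ge0$. By (4.5), $p_s>0$. At a first zero of $p$ we would have $\dot p\le0$, hence $u\le a$ and $K<0$. So $p>0$ for all $t$. Then $u$ decreases, and so does $p^2+u^2$, because $d(p^2+u^2)=2a\,du$.

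Multiplying $a$ by a constant leaves $r(t)$ and the form of (2.5) unchanged. For the rest of this subsection we use this freedom to set
$$u_s=\cos\alpha,\qquad p_s=\sin\alpha,\qquad 0<\alpha<\pi/2 .$$
Then $p\le1$, so $x\le x_s+\tau$ for $\tau\ge0$. Integrating $dK=-u\,da$ and using $K\ge0$, we obtain
$$\frac12\ge\frac{a_s}{x_s}+\int_{t=0}^{\infty}\frac{da}{x_s+\tau}. \tag{4.7}$$

If $\eta\ge1/3$, then $\tau=O(t^{1/3})$ and $\dot a\propto t^{\eta-1}$. The integral diverges, which is a contradiction.

Now let $\eta<1/3$. Then $\tau\to\infty$ and $a/\tau\to0$. Integration by parts turns (4.7) into
$$\int_0^\infty\frac{a(\tau)\,d\tau}{(x_s+\tau)^2}\le\frac12 . \tag{4.8}$$
We show that the incoming orbit cannot satisfy (4.8).

**Step 3: a lower bound on $a(\tau)$.**

Let $\psi\ge0$ be the orbital angle measured backward from the singularity. Let $U(\psi)$ and $A(\psi)$ be the values of $u$ and $a$ along the incoming orbit. By (2.6),
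$$U(\psi)=\cos(\psi-\alpha)+\int_0^\psi\sin(\psi-y)A(y)\,dy , \tag{4.9}$$
and $dU/d\psi=p>0$.

For $\eta<1/3$, the function $da/d\tau=a^2\dot a$ decreases for $t>0$, since its logarithmic derivative with respect to $\ln t$ is below $3\eta-1$. Hence $dA/d\psi=|da/d\tau|/U^2$ decreases with $\psi$. So $A$ is positive and concave.

Evaluating $dU/d\psi>0$ at $\psi=\alpha+\pi/2$ gives
$$1<\int_\alpha^{\alpha+\pi/2}\sin(y-\alpha)A\,dy-\int_0^\alpha\sin(\alpha-y)A\,dy .$$
The weight in the first integral has total mass $1$ and mean $\alpha+1$. By Jensen's inequality that integral is at most $A(\alpha+1)$. Concavity also gives $A(y)\ge yA(\alpha+1)/(\alpha+1)$ for $y\le\alpha$. The second integral is therefore at least $A(\alpha+1)(\alpha-\sin\alpha)/(\alpha+1)$. Together these give
$$A(\alpha+1)>\lambda\equiv\frac{1+\alpha}{1+\sin\alpha}\ge1 .$$

By (4.9), $U\ge\cos(\psi-\alpha)$ on $[0,\alpha]$. By monotonicity, $U\ge1$ for $\psi\ge\alpha$. The angle $\psi=\alpha+1$ thus corresponds to
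$$|\tau|=\int_0^{\alpha+1}\frac{d\psi}{U^2}\le\tau_1\equiv1+\tan\alpha .$$
Hence $a(\tau_1)>\lambda$.

Next, for $\tau>0$,
$$\frac{d\ln a}{d\ln\tau}=Ha^2\tau=\frac{\eta z}{1+z}\int_0^1\left(\frac{1+z}{1+zy^\eta}\right)^2dy .$$
This increases with $z$ and stays below $\eta/(1-2\eta)<1$. So $\ln a$ is convex in $\ln\tau$ and lies above its tangent at $\tau_1$. Thus, for some $\beta\in(0,1)$,
$$a(\tau)>\lambda\,(\tau/\tau_1)^\beta\qquad\text{for all }\tau>0. \tag{4.10}$$

**Step 4: the contradiction.**

Inserting (4.10) into (4.8) and evaluating the beta integral gives
$$2\lambda\,\frac{\pi\beta}{\sin\pi\beta}<x_s^{1-\beta}\,\tau_1^\beta . \tag{4.11}$$
The left side exceeds $2$. If $\alpha\le\pi/4$, then $x_s\le\sqrt2$ and $\tau_1\le2$, so the right side is at most $2$. Hence $\alpha>\pi/4$. The function $\lambda(\alpha)$ is increasing, so
$$2\ln\lambda>2\ln\frac{1+\pi/4}{1+1/\sqrt2}>0.089 . \tag{4.12}$$

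On the incoming branch $p\le p_s$ and $r\le1$. Therefore $a(\tau)(x_s-p_s\tau)\le1$ for $\tau>0$. Take $\tau=\beta x_s/[(1+\beta)p_s]$ and use (4.10) to get
$$\lambda\,x_s^{1+\beta}(p_s\tau_1)^{-\beta}<\frac{(1+\beta)^{1+\beta}}{\beta^\beta}. \tag{4.13}$$
The product of (4.11) and (4.13) is
$$\lambda^2<\frac{\sin\pi\beta}{2\pi\beta}\,\frac{(1+\beta)^{1+\beta}}{\beta^\beta}\,q^\beta,\qquad q=\frac{p_s\tau_1^2}{x_s^2}=\sin\alpha\,(1+\sin2\alpha). \tag{4.14}$$

Put $w=\cos\alpha$ and use $\sin\alpha\le1-w^2/2$. This gives
$$q\le1+2w-\tfrac12w^2-2w^3\le\tfrac{13}8,$$
the cubic being largest at $w=1/2$.

Let $\Phi(\beta)$ be the logarithm of the bound on $\lambda^2$ in (4.14), with $q$ replaced by $13/8$. Then
$$\Phi(\tfrac12)=\ln\frac{3\sqrt{78}}{8\pi}<0.053,\qquad \left|\frac{d\Phi}{d\beta}(\tfrac12)\right|=2-\ln\frac{39}8<0.416,$$
and on $(0,1)$
$$\frac{d^2\Phi}{d\beta^2}=-\sum_{n\in\mathbb Z\setminus\{0\}}\frac1{(\beta+n)^2}-\frac1{\beta(1+\beta)}<-\frac{\pi^2}3<-3 .$$
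By Taylor's theorem,
$$2\ln\lambda<\Phi(\beta)<0.053+\frac{0.416^2}{6}<0.082 .$$
This contradicts (4.12). So $K$ becomes negative, and Step 1 completes the proof of Result 1.

### C. Survival and dissociation for $\eta>2/3$

**Small $\gamma$ with $\eta<1$.** Let $\gamma\le1/7$. At $|t|=1$ we have $|f|\le\gamma/4$ and $|H|\le\gamma$. By (4.5), $\epsilon_c(-1)\le3\gamma/2$.

The total variation of $a$ on $[-1,1]$ is $2\gamma$, so (2.8) gives $\epsilon_c(1)\le7\gamma/2\le1/2$. Hence $r(1)\le2$ and $\epsilon(1)\le\frac12+\frac27=\frac{11}{14}$. It follows that
$$2E(1)\le\left(\tfrac{11}{14}\right)^2-1+\tfrac17<0,$$
and the orbit survives.

**Small $\gamma$ with $\eta>1$.** For $\epsilon<1$, write $1/r=1+\epsilon\cos\nu$ and $\dot r=\epsilon\sin\nu$. Maximizing over $\nu$ gives $r|\dot r|\le\epsilon/\sqrt{1-\epsilon^2}$. By (2.4),
$$\sqrt{1-\epsilon^2}\,|\dot\epsilon|\le|f| . \tag{4.15}$$
So $\epsilon$ stays bounded away from $1$ if $\int f\,dt<\int_0^1\sqrt{1-\epsilon^2}\,d\epsilon=\pi/4$.

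Since $f=\dot H+H^2$, and $H$ is continuous and vanishes at infinity,
$$\int_{-\infty}^\infty f\,dt=\int_{-\infty}^\infty H^2dt=\frac{2\pi(\eta-1)}{\sin(\pi/\eta)}\,\gamma^{1/\eta}.$$
This proves (1.2).

**An escape criterion.** Define
$$I(t_1)=\int_{t_1}^\infty\frac{dt}{a(t)^2}\int_{t_1}^t\frac{ds}{a(s)},$$
which is finite precisely when $\eta>2/3$. Suppose that at some time $t_1$
$$p(t_1)\ge0,\qquad x(t_1)^3\ge\tfrac{27}4\,I(t_1). \tag{4.16}$$
By (2.5), $\dot p>-1/(ax^2)$. As long as $x\ge\frac23x(t_1)$, two integrations give
$$x(t)>x(t_1)-\frac{9I(t_1)}{4x(t_1)^2}\ge\frac23\,x(t_1).$$
The bound therefore persists for all later times, and $r=ax\to\infty$.

**Large $\gamma$ with $\eta>1$.** Take $t_1<0$ with $z=\eta$. At this time $H^2>f$, because
$$H^2-f=\frac{\eta z(z+1-\eta)}{t^2(1+z)^2}.$$
By (4.4), $r>1$ and $|\dot r|<|H|r$. Hence $p(t_1)>0$ and $x(t_1)>1/(1+\eta)$. Since $I(t_1)\propto\gamma^{-2/\eta}$, condition (4.16) holds for large $\gamma$.

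**Large $\gamma$ with $2/3<\eta<1$.** At $t=-2$ we have $|f|\le1/18$ and $2|f|\le|H|/3$. By (4.5), $r\ge8/9$ and $|\dot r|\le|H|/3$. Hence
$$p(-2)\ge\tfrac59|\dot a(-2)|\ge\gamma/4 .$$
The momentum $p$ keeps increasing up to $t=0$. For $\gamma\ge1$, integrate $\dot x=p/a^2$ over $[-\gamma^{-1/\eta},0]$, where $a\le2$. This gives $x_s\ge\gamma^{1-1/\eta}/16$.

Thus $x_s^3/I(0)\ge\text{const}\cdot\gamma^{3-1/\eta}$, and (4.16) holds at $t_1=0$ for large $\gamma$. This completes the proof of Result 2.

### D. The critical parameter for $1<\eta\le1.9$

We first show that a dissociated orbit is monotone, and then compare it with larger orbits.

**The radius increases for $t<0$.** Put $m=2-\eta$. By (2.3), $\ddot f$ has the sign of
$$6z^2+(9m-m^2-2)z+m(m+1).$$
For $0.1\le m<1$ this is at least $6z^2-1.11z+0.11$, which is positive. So $f$ is increasing and convex for $t<0$.

Differentiating (2.2) shows that $h=\dot r/r$ satisfies $h''+(4-3r)h=r^4\dot f$. Define
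$$W_1=\tfrac12h'^2+\tfrac12(4-3r)h^2-r^4\dot f\,h,\qquad\text{so that}\qquad W_1'=-\tfrac32r'h^2-(r^4\dot f)'h .$$
By (4.2), $h>0$ at early times and $W_1(-\infty)=0$. While $h>0$, the function $W_1$ decreases. But $W_1\ge0$ at a zero of $h$, so no zero occurs.

Hence $\dot r>0$ for $t<0$. Since $\ddot r\to+\infty$ as $t\to0$, this remains true for small $t>0$.

**An orbit that turns around survives.** Suppose $\dot r$ first vanishes at $t_1>0$, at radius $r_1$. Then $\ddot r(t_1)<0$. Indeed, if $\ddot r(t_1)=0$, then $\dddot r(t_1)=\dot fr_1<0$, and $\dot r$ would be negative just before $t_1$.

The quantity $E+\frac12fr_1^2$ has derivative $\frac12\dot f(r_1^2-r^2)$, which is negative while $r<r_1$. At any return to $r=r_1$, however, it would be at least its value at $t_1$. So $r<r_1$ for all $t>t_1$.

If instead $\dot r>0$ at all times, then $r\to\infty$. A finite limit, necessarily above $1$, would make $\ddot r$ tend to a negative constant. Thus *the orbit is dissociated if and only if $\dot r>0$ at all times*, and otherwise it survives.

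**Comparison with larger orbits.** Let $r(t)$ be dissociated at a given $\gamma$. Let $\tilde r(t)$ be the incoming orbit in the same background, with the same central mass and angular momentum $L>1$. Its angular velocity is $L^{-3}$, so it represents the parameter value $\gamma L^{3\eta}$.

Put $\rho=\tilde r/r$, and let primes still mean $r^2\,d/dt$. The expansion force cancels between the two equations of motion:
$$\rho''=\frac{L^2}{\rho^3}-\rho+r\left(\rho-\frac1{\rho^2}\right). \tag{4.17}$$
Let $\Theta(\rho)=\rho^2/2+1/\rho$, which is increasing for $\rho>1$. Define
$$W_2=\frac{\rho'^2}2+\frac{L^2}{2\rho^2}+\frac{\rho^2}2-\frac1{2L^2}-\frac{L^4}2-r\left[\Theta(\rho)-\Theta(L^2)\right].$$
Then $W_2'=-r'[\Theta(\rho)-\Theta(L^2)]$ and $W_2(-\infty)=0$.

By (4.2), $\rho=L^2[1+(L^6-1)f+O(|t|^{-3})]$, which exceeds $L^2$ at early times. While $\rho>L^2$, the function $W_2$ decreases, because $r'>0$. But $W_2\ge0$ at $\rho=L^2$. Hence $\tilde r>L^2r$ at all times, and $\tilde r\to\infty$.

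Dissociation at one value of $\gamma$ therefore implies dissociation at every larger value. Together with Result 2, this gives a single threshold
$$c_{cr}=C(\eta)\,\omega_0^\eta,\qquad 0<C(\eta)<\infty. \tag{4.18}$$

**Bounds on $C$.** Equation (1.2) is a lower bound. For an upper bound, suppose that for some $T>0$
$$\int_{-T}^Tf\,dt\ge1+\frac{8T}{27}. \tag{4.19}$$
While $r\ge1$ we have $\ddot r\ge f-4/27$, so $\dot r(t)>\int_{-T}^t(f-4/27)\,ds$. This lower bound is concave on $[0,T]$. It is at least $1/2$ at $t=0$ and at least $1$ at $t=T$. So $r$ keeps increasing and $\epsilon(T)>1$.

By (2.4), $\epsilon$ cannot decrease while $\dot r\ge0$. Also $\dot r$ cannot vanish while $\epsilon>1$ and $r\ge1$. The orbit is therefore dissociated.

For example, take $\eta=3/2$ and $T=\gamma^{-2/3}$. The left side of (4.19) is then $(\ln2+\pi/\sqrt3)\,\gamma^{2/3}$, and the inequality holds at $\gamma^{2/3}=0.6$. With (1.2) this gives
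$$0.10<C(3/2)<0.47 .$$
The value $c_{cr}\simeq14$ reported in Ref. [7] for $\omega_0=20$ corresponds to $C\simeq0.16$, inside this range.

Finally, let $\eta\downarrow1$ at fixed $\gamma$.

- If $\gamma>1/2$, then (4.19) eventually holds for a small fixed $T$, because $\int_{-T}^Tf\,dt\ge2H(T)\to2\gamma/(1+\gamma T)$.
- If $\gamma<1/2$, note that $\int_{|t|>1}f\,dt\le2\eta(\eta-1)\to0$. Then (4.15) gives $\epsilon(-1)\to0$, and continuous dependence on $a$ gives $\epsilon(1)\to2\gamma<1$. A second use of (4.15) shows that the orbit survives.

Hence $C(\eta)\to1/2$, which completes Result 3.

### E. Disruption by weak singularities

Let $0<\eta<2$ and fix $T\ge1$. For $|t|\ge T$, the function $f$ is monotone on each side and $|f|\le2\gamma T^{\eta-2}$. For small $\gamma$, Eq. (4.3) gives $\epsilon(-T)\le36\gamma T^{\eta-2}$.

By (2.8), on $[-T,T]$ we have $r=1+O(\gamma)$ and, with a suitable origin of angle, $\varphi=t+O(\gamma)$. Put $\zeta=1-1/r+i\dot r$, so that $|\zeta|=\epsilon$. At $t=\pm T$,
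$$Z=-e^{it}(\zeta-i\dot a)+O(\gamma^2).$$
Integrating (2.8) now gives
$$e^{iT}\zeta(T)-e^{-iT}\zeta(-T)=2i\eta\gamma\left[\int_0^Tt^{\eta-1}\sin t\,dt+T^{\eta-1}\cos T\right]+O(\gamma^2).$$
As $T\to\infty$ the bracket tends to $\Gamma(\eta)\sin(\pi\eta/2)$. For $\eta<1$ this is a standard integral, and for $\eta>1$ it follows after one integration by parts.

For $t\ge T$, Eq. (4.3) shows that $\epsilon$ has a limit $\epsilon_\infty$, and that
$$|\epsilon_\infty^2-\epsilon^2(T)|\le36\gamma T^{\eta-2}\left[\epsilon(T)+36\gamma T^{\eta-2}\right].$$
Divide by $\gamma^2$, let $\gamma\to0$, and then let $T\to\infty$. This proves (1.3). The coefficient is smooth through $\eta=1$ and tends to zero as $\eta\to0$.

## V. Conclusion

A divergent Królak integral does not imply that bound systems are destroyed. An integrable Hubble rate is enough for all sufficiently tight orbits to pass through a singularity almost unchanged.

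For the profile (1.1), a circular orbit can be dissociated if and only if $\eta>2/3$. For $1\le\eta\le1.9$ there is exactly one threshold, and it scales exactly as $\omega_0^\eta$. A weak singularity leaves the eccentricity (1.3). Around a given mass this grows with orbital radius as $r_0^{3\eta/2}$, so wide orbits are the most sensitive probes of such an event.

All results concern test particles in the approximation (2.1). Results 1–4 use the profile (1.1) at all times, as in Ref. [7], and the exponent $2/3$ reflects its late-time expansion. Result 5 is local in time.

We have not found $C(\eta)$ in closed form for $\eta>1$. For $2/3<\eta<1$ and for $\eta>1.9$, we have not shown that the change from survival to dissociation occurs only once. Natural extensions include these remaining ranges, many-body systems and strong-field orbits.

## References

[1] R. R. Caldwell, M. Kamionkowski and N. N. Weinberg, Phys. Rev. Lett. **91**, 071301 (2003).

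[2] S. Nesseris and L. Perivolaropoulos, Phys. Rev. D **70**, 123529 (2004), arXiv:astro-ph/0410309.

[3] J. D. Barrow, Class. Quantum Grav. **21**, L79 (2004).

[4] S. Nojiri, S. D. Odintsov and S. Tsujikawa, Phys. Rev. D **71**, 063004 (2005).

[5] L. Fernández-Jambrina and R. Lazkoz, arXiv:gr-qc/0410124 and arXiv:gr-qc/0607073.

[6] F. J. Tipler, Phys. Lett. A **64**, 8 (1977); A. Królak, Class. Quantum Grav. **3**, 267 (1986).

[7] L. Perivolaropoulos, *The fate of bound systems through Sudden Future Singularities*, arXiv:1609.08528.

[8] M. Bouhmadi-López, C.-Y. Chen and P. Chen, arXiv:1406.6157.

[9] A. Balcerzak and M. P. Dąbrowski, arXiv:hep-th/0604034.

[10] E. A. Paraskevas, A. Çam, L. Perivolaropoulos and Ö. Akarsu, arXiv:2402.05908.

[11] P. J. E. Peebles, *The Large-Scale Structure of the Universe* (Princeton University Press, 1980); G. F. R. Ellis and G. W. Gibbons, arXiv:1409.0395.

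[12] H. Martel and P. R. Shapiro, Mon. Not. R. Astron. Soc. **297**, 467 (1998).

[13] J. D. Hadjidemetriou, Icarus **2**, 440 (1963); D. Veras et al., arXiv:1107.1239.

[14] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975), Sec. 7.31.
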